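# A Short Proof of the Leverage Threshold for Land Price Bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano, Jinnai, and Toda show that a leverage threshold separates balanced growth with fundamental land prices from unbalanced growth with a land bubble. We give shorter proofs of their theorem for both the benchmark and the general model. The benchmark case reduces to comparing the leading terms of two sequences. In the general case, one comparison lemma gives uniqueness and monotone dynamics, and the Poincaré–Miranda theorem gives existence. The argument needs no linearization or contraction estimates, applies to every initial capital stock, and dispenses with the original density conditions.

**Keywords:** comparison principle, leverage, rational bubbles, unbalanced growth.

**JEL codes:** C62, D53, E44, G12, O41.

## 1 Introduction

Easy credit and expensive land often appear together. Hirano, Jinnai, and Toda (2022, henceforth HJT) explain this with a model in which productive agents borrow to invest and the others save in land. They identify a critical leverage limit. Below it, the economy supports a steady state in which land is worth the present value of its rents. Above it, the economy can grow faster than rents, and the land price then contains a bubble. This paper asks how little machinery the result requires.

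HJT prove the result in two settings. Their Theorem 1 concerns a linear benchmark. Its proof is elementary, but it uses a separate lemma for each of contracting, constant, and growing wealth, and then checks necessity and sufficiency in turn. Their Theorem 2 allows a general technology and rests on their Propositions 4–6. These require a case analysis for the steady state, an eigenvalue calculation with the stable manifold theorem at low leverage, and a contraction on a weighted sequence space at high leverage.

We organize both settings around the equation for the growth of wealth. In the benchmark, the land price is a constant plus a geometric term. Long-run market clearing says that its leading term equals the demand for safe assets. The two ways in which this can happen are the two regimes, and reading them off proves the theorem (§2).

In the general model (§3), we consider equilibria in which the interest rate always exceeds the growth rate of wealth. Among these, an economy with less capital cannot have more wealth. This comparison gives uniqueness, and applying it to a path and its own continuation shows that the path is monotone. Existence follows from two sign checks. In each regime, convergence is then that of a bounded monotone sequence, and the steady state is obtained as a limit.

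The conclusion is also stronger. HJT require initial capital to be close to the steady state or sufficiently large, assume a positive continuous productivity density near the limiting cutoff, and obtain local uniqueness. We allow any initial capital, need no density condition, and obtain uniqueness among all equilibria in which land's share of wealth does not tend to zero. No result of HJT is used without proof.

### 1.1 Related Literature

**Leverage and bubbles.** The models, assumptions, and threshold results are due to HJT, and we know of no earlier proof besides theirs. We refer to the version of their paper whose two theorems are titled "Growth regimes and land bubbles." Three ingredients below come from it: the general solution of the benchmark pricing equation, the steady-state form of (3.3c), and the power bounds (A.4). Hirano and Toda (2024, §6) study a simplified relative of the model, with a threshold in productivity. The dividend-yield test for bubbles is due to Montrucchio (2004, Proposition 7); see also Hirano and Toda (2025, Lemma 1).

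**Monotone methods.** Ordering equilibrium paths goes back to Tirole (1985). Pham and Toda (2025, 2026) develop this method for overlapping generations economies with a dividend-paying asset. The closest antecedent of our comparison lemma is Lemma A.3 of Pham and Toda (2026), which proves uniqueness by showing that a ratio of asset prices must keep rising. We adapt that idea to a ratio of wealth levels. Comparing a path with its continuation is familiar from optimal growth (Dechert and Nishimura, 1983), and existence by truncating the horizon is standard (Balasko and Shell, 1980).

## 2 Tractable $AK$ benchmark

### 2.1 Model

**Agents.** A continuum of agents have log utility with discount factor $\beta\in(0,1)$, so each saves the fraction $\beta$ of wealth. Every period, an agent draws a productivity $Z\ge0$ with distribution function $\Phi$ and can turn one unit of the good into $Z$ units of capital. Investment is limited to $\lambda\ge1$ times saving. A unit of capital yields $m>0$, and the single unit of land yields a rent $D>0$.

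**Assumption 1.** $\Phi$ is absolutely continuous on $[0,\infty)$ and $\mathrm E Z<\infty$.

**Assumption 2.** $\beta\,\mathrm E[Z\mid Z\ge1/m]>1/m$.

**Aggregation.** Agents with productivity above a cutoff $v$ invest up to the limit, and the rest hold safe claims. Per unit of aggregate wealth, net demand for safe claims is $b(v)$ and new capital is $\kappa(v)$, where

$$
b(v):=\beta(\lambda\Phi(v)+1-\lambda),\qquad \kappa(v):=\beta\lambda\int_v^\infty z\,d\Phi(z).
$$

A cutoff is *admissible* if $b(v)>0$. Define also

$$
g(v):=vb(v)+\kappa(v)=\beta v+\beta\lambda\,\mathrm E(Z-v)^+. \tag{2.1}
$$

In HJT's notation, $\Psi(v,\lambda)=v-g(v)$ and $\beta(R+\lambda\pi(R))=mg(R/m)$.

Let $z_{\max}\le\infty$ be the top of the support of $Z$. The three functions are continuous, and $g'=b$. As $v\uparrow z_{\max}$, $b$ rises weakly to $\beta$ and $\kappa$ falls weakly to $0$. We have $\kappa(v)>0$ exactly when $v<z_{\max}$.

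The *leverage threshold* is

$$
\bar\lambda:=\frac{1-\beta}{\beta\,\mathrm E(mZ-1)^+}.
$$

Assumption 2 can be rewritten as $\beta\,\mathrm E(mZ-1)^+>(1-\beta)(1-\Phi(1/m))$. Together with $\mathrm E[Z\mid Z\ge 1/m]\le z_{\max}$, it gives

$$
\bar\lambda\,(1-\Phi(1/m))<1,\qquad \beta m z_{\max}>1. \tag{2.2}
$$

### 2.2 Equilibrium

The following is HJT's definition in our notation. The variables $W_t,K_t,P_t$ are wealth, capital, and the land price, and $N_t$ is the agents' net bond position with an outside financial sector.

**Definition 1.** Given $K_0>0$, an *equilibrium* consists of an interest rate $R>1$ with $\bar z=R/m$ admissible, the growth rate $G=mg(\bar z)$, and sequences $W_t,K_t,P_t>0$ and $N_t\in\mathbb R$ such that

$$
\begin{gathered}
RP_t=P_{t+1}+D,\qquad W_0=mK_0+P_0+D,\qquad W_{t+1}=GW_t,\\
K_{t+1}=\kappa(\bar z)W_t,\qquad P_t+N_t=b(\bar z)W_t,
\end{gathered} \tag{2.3}
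$$

and $N_t/W_t\to0$. Growth is *balanced* if $G=1$ and *unbalanced* if $G>1$.

The present value of rents is $V:=D/(R-1)$. The equilibrium is *fundamental* if $P_t=V$ for all $t$ and *bubbly* if $P_t>V$ for all $t$.

**Lemma 1** (Threshold). *Under Assumptions 1 and 2, the following hold for every $\lambda>0$.*

*(i) There is $v_\lambda\in(0,z_{\max})$ such that $g(v)-v$ has the sign of $v_\lambda-v$. Moreover, $v_\lambda-1/m$ has the sign of $\lambda-\bar\lambda$.*

*(ii) If $\lambda\ge\bar\lambda$, then $mg(v)>1$ for all $v>1/m$. If $\lambda<\bar\lambda$, then every $v\ge1/m$ is admissible, and $mg(v)=1$ has exactly one root $\hat v>1/m$. It satisfies $\hat v<1/(\beta m)<z_{\max}$.*

*Proof.* The continuous function $g(v)-v=\beta\lambda\,\mathrm E(Z-v)^+-(1-\beta)v$ is strictly decreasing, positive near $0$, and negative near $z_{\max}$. Its value at $1/m$ is $(1-\beta)(\lambda/\bar\lambda-1)/m$. This proves (i).

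For $\lambda\le\bar\lambda$, (2.2) gives $g'=b>0$ on $[1/m,\infty)$. If $\lambda=\bar\lambda$, then $mg$ rises from $1$ on this interval, and a larger $\lambda$ can only raise $g$. If $\lambda<\bar\lambda$, then $mg$ starts below $1$, and it exceeds $1$ at $1/(\beta m)$ by (2.1) and (2.2). ∎

**Theorem 1** (Benchmark model; HJT, Theorem 1). *Let Assumptions 1 and 2 hold and fix $K_0>0$.*

*(i) There is a balanced-growth equilibrium exactly when $\lambda<\bar\lambda$ and*

$$
K_0=\frac{D}{R-1}\,\frac{\kappa(R/m)}{b(R/m)}, \tag{2.4}
$$

*where $R=m\hat v$ is the only solution of $mg(R/m)=1$ in $(1,1/\beta)$. It is unique and fundamental, with $P_t=D/(R-1)$ and $N_t=0$.*

*(ii) There is an unbalanced-growth equilibrium exactly when $\lambda>\bar\lambda$ and $v_\lambda$ is admissible. It is unique and bubbly, with $\bar z=v_\lambda$, $G=R=mv_\lambda>1$, $N_t=-D/(R-1)$, and*

$$
P_t=\frac{b(v_\lambda)}{1-b(v_\lambda)}R^t\left(mK_0+\frac{RD}{R-1}\right)+\frac{D}{R-1}. \tag{2.5}
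$$

*(iii) There are no other equilibria. In particular, none exists when $\lambda=\bar\lambda$.*

*Proof.* Fix $R>1$ with $\bar z=R/m$ admissible, and write $b,\kappa$ for $b(\bar z),\kappa(\bar z)$. The solutions of (2.3) are indexed by the initial bubble $B=P_0-V$:

$$
P_t=V+BR^t,\qquad W_t=W_0G^t,\qquad W_0=mK_0+RV+B,
$$

with $K_{t+1}=\kappa W_t$ and $N_t=bW_t-P_t$. The requirements $W_0>0$ and $N_t/W_t\to0$ say that

$$
\frac{V+BR^t}{G^t}\to bW_0>0.
$$

The numerator equals $V$ if $B=0$ and is asymptotic to $BR^t$ otherwise. So the requirements hold exactly in the following two cases.

*Case 1: $B=0$, $G=1$, and $V=bW_0$.* By Lemma 1(ii), $G=1$ means that $\lambda<\bar\lambda$ and $\bar z=\hat v$, which is admissible. Since $1=G=Rb+m\kappa$, the condition $V=b(mK_0+RV)$ is equivalent to (2.4). Here $P_t=V$ and $N_t=0$.

*Case 2: $B=bW_0>0$ and $G=R$.* By Lemma 1(i), $G=R>1$ means that $\lambda>\bar\lambda$ and $\bar z=v_\lambda$. The condition $B=bW_0$ is equivalent to $W_0=(mK_0+RV)/(1-b)$. This gives (2.5) and $N_t=-V$.

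In both cases $W_t,P_t>0$, and $K_{t+1}>0$ because $\bar z<z_{\max}$. Each case therefore defines exactly one equilibrium. ∎

## 3 General model

### 3.1 Model

**Production.** There is now no outside financial sector. Output plus undepreciated capital is $F(K,X)$, where $X$ is land. Write $f(K):=F(K,1)$. The rent is $r(K):=F_X(K,1)=f(K)-Kf'(K)$.

**Assumption 3.** $F:\mathbb R^2_{++}\to\mathbb R_+$ is concave, homogeneous of degree one, and $C^2$, with positive partial derivatives. As $K\to\infty$, both $f(K)/K$ and $f'(K)$ tend to $m>0$. As $K\downarrow0$, $f(K)/K\to\bar m\in(m,\infty]$.

Thus $f'$ is nonincreasing, $f'\ge m$, and $(f(K)/K)'=-r(K)/K^2<0$. Each of HJT's two remaining assumptions is needed in only one regime.

**Assumption 4.** $\beta\left(\Phi(1/m)+\bar m\int_{1/m}^\infty z\,d\Phi(z)\right)>1$.

**Assumption 5.** The elasticity of substitution $\sigma(K)$, defined by $1/\sigma(K)=d\log(r(K)/f'(K))/d\log K$, satisfies $\liminf_{K\to\infty}\sigma(K)>1$.

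**Definition 2.** Given $K_0>0$, an *equilibrium* is a positive sequence $(R_t,v_t,W_t,K_{t+1},P_t)_{t\ge0}$ such that

$$
\begin{gathered}
R_tP_t=P_{t+1}+r(K_{t+1}),\qquad R_t=v_tf'(K_{t+1}),\\
W_t=f(K_t)+P_t,\qquad K_{t+1}=\kappa(v_t)W_t,\qquad P_t=b(v_t)W_t.
\end{gathered} \tag{3.1}
$$

A *steady state* is a constant equilibrium, identified with its pair $(K,v)$.

**Bubbles.** Let $q_T:=1/(R_0\cdots R_{T-1})$. Iterating the first equation in (3.1) shows that the land price exceeds the present value of rents at every date if $\lim q_TP_T>0$, and equals it otherwise. The same equation gives $P_0/(q_TP_T)=\prod_{t=1}^T(1+r(K_t)/P_t)$. Hence

$$
\text{there is a bubble}\iff\sum_{t\ge1}r(K_t)/P_t<\infty. \tag{3.2}
$$

### 3.2 Equilibrium dynamics

Put $a(v):=\kappa(v)/(1-b(v))$.

**Lemma 2** (Wealth dynamics). *Equilibria correspond one-to-one to sequences of admissible cutoffs $v_t\in(0,z_{\max})$ satisfying*

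$$W_t=f(K_t)/(1-b(v_t)), \tag{3.3a}$$

$$K_{t+1}=a(v_t)f(K_t), \tag{3.3b}$$

$$W_{t+1}=f'(K_{t+1})g(v_t)W_t. \tag{3.3c}$$

*Proof.* The second line of (3.1) is equivalent to (3.3a), (3.3b), and $P_t=b(v_t)W_t$. Eliminating $R_t$ from the first line leaves $f'(K_{t+1})v_tP_t=P_{t+1}+r(K_{t+1})$. Adding $f'(K_{t+1})K_{t+1}$ to both sides turns this into (3.3c). ∎

The ratio of the interest rate $R_t$ to wealth growth $W_{t+1}/W_t$ is therefore $v_t/g(v_t)$. We call an equilibrium *regular* if this ratio always exceeds one, that is, if $v_t>v_\lambda$ for all $t$.

**Lemma 3** (Irregular equilibria). *If an equilibrium is not regular, then $P_t/W_t\to0$.*

*Proof.* Dividing $P_{t+1}<R_tP_t$ by $W_{t+1}$ gives

$$
b(v_{t+1})<\frac{v_t}{g(v_t)}\,b(v_t).
$$

Hence $v_t\le v_\lambda$ implies $v_{t+1}<v_t$, and the cutoffs decrease from then on. By (2.1), $v/g(v)$ is nondecreasing, so all later factors are at most $v_{t+1}/g(v_{t+1})<1$. Thus $b(v_t)=P_t/W_t$ tends to zero. ∎

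In particular, every steady state is regular. The next proposition serves both regimes.

**Proposition 1** (The regular equilibrium). *Under Assumptions 1–3, each $K_0>0$ has exactly one regular equilibrium. Along it, capital and wealth are either both nondecreasing or both nonincreasing.*

The reason for uniqueness is as follows. An economy with no more capital but more wealth must hold a larger share of its wealth in land, so its cutoff is higher. It then accumulates no more capital, while its wealth grows faster. The same situation recurs with a wider gap, which cannot go on forever because land's share is bounded by $\beta$. Appendix A.1 gives the proof.

### 3.3 Asymptotic behavior

**Theorem 2** (General model). *Let Assumptions 1–3 hold and fix any $K_0>0$.*

*(i) Suppose $\lambda<\bar\lambda$ and Assumption 4 holds. There is exactly one steady state $(K^*,v^*)$. The regular equilibrium converges to it and has no bubble.*

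*(ii) Suppose $\lambda>\bar\lambda$, so that $G:=mv_\lambda>1$. There is no steady state. If $v_\lambda$ is admissible and Assumption 5 holds, the regular equilibrium has a bubble and satisfies*

$$
v_t\to v_\lambda,\qquad (K_t,W_t,P_t)/G^t\to(k,w,p),\qquad r(K_t)=O(G^{\nu t})
$$

*for some $k,w,p>0$ and $\nu\in(0,1)$.*

*The equilibrium described in either part is the only one in which $P_t/W_t$ does not tend to zero.*

Part (i) is asymptotically balanced growth and part (ii) is unbalanced growth, in HJT's terminology. The limiting cutoffs are admissible, so by the last sentence no other equilibrium has the stated limit or stays uniformly close to it. Theorem 2 therefore contains HJT's Theorem 2 together with their Propositions 4–6. The proof is in Appendix A.2.

## 4 Concluding remarks

The threshold can be read from two bounds that hold along the regular equilibrium. With the constant $A$ of Lemma 4 below,

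$$
K_{t+1}\le Af(K_t),\qquad W_{t+1}\ge mAW_t.
$$

At low leverage, $mA<1$ and the first bound keeps capital bounded. In the bubbly regime, $mA=G>1$ and the two bounds together fix the growth rate. Like HJT, we do not classify equilibria of the general model in which land becomes a negligible share of wealth.

## Appendix A Proofs

Assumptions 1–3 hold throughout.

### A.1 Proof of Proposition 1

The admissible cutoffs above $v_\lambda$ form an open half-line $(\underline v,\infty)$. Either $\underline v=v_\lambda$ or $b(\underline v)=0$. An equilibrium is regular exactly when $v_t>\underline v$ for all $t$.

**Lemma 4** (Monotone coefficients). *On $[\underline v,\infty)$, the function $g$ is strictly increasing and unbounded, and $a$ is nonincreasing. Moreover, $A:=g(\underline v)=a(\underline v)$ and $\underline v<z_{\max}$.*

*Proof.* The claims about $g$ follow from $g'=b$ and $g(v)\ge\beta v$. By (2.1), $g(v)=b(v)v+(1-b(v))a(v)$. So $a(v)\le v$ for $v\ge v_\lambda$, and $a(v)=g(v)$ whenever $v=v_\lambda$ or $b(v)=0$. Thus $a(\underline v)=g(\underline v)>0$, which forces $\underline v<z_{\max}$. Finally, for $\underline v\le v<v'$,

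$$
\kappa(v)-\kappa(v')=\beta\lambda\int_v^{v'}z\,d\Phi(z)\ge v\,[b(v')-b(v)]\ge a(v)[b(v')-b(v)].
$$

Substituting $\kappa(v)=a(v)(1-b(v))$ gives $a(v')\le a(v)$. ∎

**Lemma 5** (Comparison). *If two regular equilibria satisfy $\tilde K_0\le K_0$, then $\tilde W_t\le W_t$ and $\tilde K_t\le K_t$ for all $t$.*

*Proof.* Continuations of regular equilibria are regular, so it suffices to show $\tilde W_0\le W_0$ and $\tilde K_1\le K_1$.

Let $\rho_t:=\tilde W_t/W_t$ and suppose $\rho_0>1$. At any date with $\tilde K_t\le K_t$ and $\rho_t>1$, (3.3a) gives

$$
1<\rho_t\le\frac{1-b(v_t)}{1-b(\tilde v_t)}\le\frac1{1-\beta}. \tag{A.1}
$$

Hence $\tilde v_t>v_t$. Then (3.3b) gives $\tilde K_{t+1}\le K_{t+1}$, and (3.3c) gives

$$
\rho_{t+1}/\rho_t\ge g(\tilde v_t)/g(v_t)>1.
$$

By induction, these inequalities hold at every date. So $\rho_t$ increases to a finite limit, and $g(\tilde v_t)/g(v_t)\to1$.

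Take a subsequence along which $v_t$ converges in $[\underline v,\infty]$. Since $g$ is continuous, strictly increasing, and unbounded, $\tilde v_t$ has the same limit. The middle fraction in (A.1) then tends to $1$, contradicting $\rho_t\ge\rho_0>1$. Therefore $\tilde W_0\le W_0$.

Now suppose $\tilde K_1>K_1$. By (3.3b), $\tilde v_0<v_0$, so (3.3c) gives $\tilde W_1<W_1$. But the result just proved, applied at date 1 with the roles reversed, gives $W_1\le\tilde W_1$. ∎

For existence we use a classical form of Brouwer's fixed point theorem.

**Poincaré–Miranda theorem** (Miranda, 1940; Kulpa, 1997). *Let $E_0,\dots,E_T$ be continuous real functions on a box $\prod_{t=0}^T[l_t,u_t]$. If each $E_t$ is nonnegative on the face $x_t=l_t$ and nonpositive on the face $x_t=u_t$, then the functions have a common zero.*

*Proof of Proposition 1.*

**Uniqueness and monotonicity.** By Lemma 5, two regular equilibria with the same $K_0$ have the same capital and wealth at all dates. By (3.3c), they also have the same cutoffs. Applying Lemma 5 to an equilibrium and its continuation from date 1 gives the monotonicity.

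**Existence.** As $v\uparrow z_{\max}$, we have $a(v)\to0$, $b(v)\to\beta$, and $mg(v)\ge\beta mv\to\beta mz_{\max}>1$. Starting from $L_0:=K_0$, we can therefore choose $u_t\in(\underline v,z_{\max})$ recursively so that

$$
L_{t+1}:=a(u_t)f(L_t)\le L_t,\qquad \frac{mg(u_t)}{1-b(u_t)}>\frac1{1-\beta}. \tag{A.2}
$$

For a sequence $(v_t)$ in the compact product $\Omega:=\prod_{t\ge0}[\underline v,u_t]$, define $W_t$ and $K_t$ by (3.3a) and (3.3b). By induction, $K_t\ge L_t>0$. The residual

$$
E_t:=W_{t+1}-f'(K_{t+1})g(v_t)W_t
$$

is a continuous function of $v_0,\dots,v_{t+1}$. We check its sign on the two faces.

If $v_t=\underline v$, then $b(v_{t+1})\ge b(v_t)$ and $a(v_t)=g(v_t)$. Since rents are positive,

$$
W_{t+1}\ge\frac{f(K_{t+1})}{1-b(v_t)}>\frac{f'(K_{t+1})K_{t+1}}{1-b(v_t)}=f'(K_{t+1})g(v_t)W_t,
$$

so $E_t>0$.

If $v_t=u_t$, then $K_{t+1}/K_t\le a(u_t)f(L_t)/L_t\le1$ because $f(K)/K$ is decreasing. By (A.2),

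$$
W_{t+1}\le\frac{f(K_t)}{1-\beta}<mg(v_t)W_t\le f'(K_{t+1})g(v_t)W_t,
$$

so $E_t<0$.

Fix $v_t=\underline v$ for $t>T$ and apply the Poincaré–Miranda theorem to $v_0,\dots,v_T$. It shows that the closed set $\{E_0=\dots=E_T=0\}\subset\Omega$ is nonempty. These sets are nested, so by compactness they have a common point. There $v_t>\underline v$ for every $t$, since $E_t>0$ on the lower face. By Lemma 2, this point is a regular equilibrium. ∎

### A.2 Proof of Theorem 2

Along the regular equilibrium, Lemma 4 and (3.3) give

$$
K_{t+1}\le Af(K_t),\qquad W_{t+1}\ge Af'(K_{t+1})W_t,\qquad f(K_t)\le W_t\le\frac{f(K_t)}{1-\beta}. \tag{A.3}
$$

A steady state has $v>\underline v$ by Lemma 3, and it solves $a(v)=K/f(K)$ and $f'(K)g(v)=1$. The last sentence of the theorem follows from Lemma 3 and Proposition 1 once the limits are established.

**Part (i).** By Lemma 1, $1/m>\underline v$ and $mA<mg(1/m)<1$. Also,

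$$
A\ge a(1/m)=\frac{\beta\int_{1/m}^\infty z\,d\Phi(z)}{(1-\beta)/\lambda+\beta(1-\Phi(1/m))}>\frac1{\bar m}.
$$

The last inequality is Assumption 4 when $\lambda=1$, and the fraction increases with $\lambda$. Thus $mA<1<\bar mA$.

By Proposition 1, $K_t$ has a limit $K^*\in[0,\infty]$. The first bound in (A.3) and $mA<1$ exclude $K^*=\infty$.

Suppose $K^*=0$. Then wealth is nonincreasing, so (3.3c) gives $mg(v_t)\le1$, that is, $v_t\le\hat v$. Hence $f(K_t)\le W_t\le K_{t+1}/\kappa(\hat v)\to0$. So $f(0+)=0$, and concavity gives $f'(0+)\ge\bar m>1/A$. The second bound in (A.3) now makes wealth eventually increase, a contradiction.

Therefore $K^*\in(0,\infty)$, and by (A.3) the monotone sequence $W_t$ has a positive finite limit. By (3.3c), $g(v_t)\to1/f'(K^*)$, so $v_t$ converges to some $v^*\ge\underline v$. In the limit,

$$
a(v^*)=\frac{K^*}{f(K^*)}<\frac1{f'(K^*)}=g(v^*).
$$

This excludes $v^*=\underline v$, so $(K^*,v^*)$ is a steady state. The dividend yield $r(K_t)/P_t$ has a positive limit, so there is no bubble by (3.2).

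Finally, suppose $(K,v)$ and $(\tilde K,\tilde v)$ are steady states with $K<\tilde K$. Then $a(v)<a(\tilde v)$, so $v>\tilde v$ and $f'(K)g(v)>f'(\tilde K)g(\tilde v)$. This is impossible, since both sides equal $1$. So steady-state capital is unique, and it determines the cutoff through $f'(K)g(v)=1$.

**Part (ii).** A steady state would have $v>v_\lambda>1/m$, so $f'(K)g(v)\ge mg(v)>1$ by Lemma 1. Hence there is none.

Now let $v_\lambda$ be admissible, so that $\underline v=v_\lambda$ and $mA=G$. By (A.3), $W_t/G^t$ is nondecreasing and $f(K_t)\ge(1-\beta)W_0G^t$. Since $f(K)/K\to m$, it follows that $K_t\ge cG^t$ for some $c>0$.

By Assumption 5, there is $\nu\in(0,1)$ with $1/\sigma(K)\le\nu$ for all large $K$. Integrating this inequality and using $f'\to m$, we obtain

$$
r(K)=O(K^\nu),\qquad \frac{f(K)}K-m=\int_K^\infty\frac{r(u)}{u^2}\,du=O(K^{\nu-1}). \tag{A.4}
$$

The first bound in (A.3) then gives

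$$
\frac{K_{t+1}}{GK_t}\le\frac{f(K_t)}{mK_t}=1+O\big(G^{-(1-\nu)t}\big).
$$

The product of the right-hand sides converges, so $K_t=O(G^t)$. By (A.3), $W_t=O(G^t)$ as well. Being monotone and bounded, $W_t/G^t$ converges to some $w>0$.

By (3.3c), $g(v_t)\to G/m=g(v_\lambda)$, so $v_t\to v_\lambda$. Hence $P_t/G^t\to b(v_\lambda)w>0$ and $K_t/G^t\to\kappa(v_\lambda)w/G>0$. By (A.4), $r(K_t)=O(G^{\nu t})$. The dividend yields are therefore summable, and there is a bubble by (3.2). ∎
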